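\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Wormhole throats without symmetry: a Jacobi metric approach}

\vspace{1cm}
{\bf Abstract}
\end{center}

\begin{quotation}
We study how the curvature of the Jacobi metric detects a wormhole throat when there is no spatial symmetry and the redshift function is arbitrary. The Gaussian curvature used in the spherical case has a covariant extension $K$, the middle principal sectional curvature. We prove that a conformally flat space is a wormhole if and only if some redshift function makes $K$ negative everywhere, and we obtain a Gauss--Bonnet inequality for $K$. We prove that a general static spacetime whose ends have positive mass contains a throat whenever the Einstein tensor of its Jacobi metric is nowhere degenerate. We also show that, in general, the sign of $K$ alone cannot decide the question: there is a star with $K<0$ everywhere and no throat, and there are wormholes with $K>0$ everywhere. Finally, we bound the stress-energy tensor in terms of $K$.
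\end{quotation}

\section{Introduction}

Since the work of Morris and Thorne \cite{MT}, a traversable wormhole has been recognized by its throat, a surface of least area from which space flares out. Hochberg and Visser \cite{HV} freed this definition from spherical symmetry. Their flare-out condition is imposed on a given surface, so the throat must be found before it can be checked.

The Jacobi metric suggests another route. At fixed energy, the orbits of a free particle in a static spacetime are the geodesics of a Riemannian metric \cite{Gibbons}. In \cite{AL}, Arga\~naraz and Lasso Andino computed the Gaussian curvature of its equatorial plane for a spherically symmetric wormhole with zero redshift function. They found that it is negative exactly where the flare-out condition holds, and proposed its sign as a test for the existence of a throat. They left two questions open: how to make the statement covariant, and whether the test survives without spherical symmetry.

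In \cite{DL} the calculation was extended to spherical wormholes that evolve in time. Curvatures of two-dimensional Jacobi metrics have since been used to locate circular orbits and massive particle surfaces \cite{CHN,BL1,BL2,LV}. Light rings have been shown to exist in stationary axisymmetric wormholes \cite{XHC}, and their stability has been related to the energy conditions in spherical geometries with several throats \cite{LRR}. These treatments use a symmetry to reduce the problem to two dimensions. Without symmetry, it is known that a second end requires a certain amount of negative Ricci curvature \cite{BC}. That implication goes from topology to curvature, whereas a test has to go the other way.

Here we answer both questions. We define a scalar $K$ from the three-dimensional Jacobi metric, which in spherical symmetry is the curvature of \cite{AL}. Its sign gives a test for conformally flat spaces with any number of mouths or handles, and the test has a converse. For general spaces the sign is not enough, as we show by counterexamples. A valid test is recovered by taking into account the largest sectional curvature as well. In spherical symmetry this extra condition is automatic, so the test of \cite{AL} is a special case of both of ours.

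In section \ref{sec:jacobi} we recall the Jacobi metric and define $K$. In section \ref{sec:static} we treat spherically symmetric and conformally flat geometries (Results \ref{res:GB} and \ref{res:conf}). In section \ref{sec:flare} we obtain the general test (Result \ref{res:test}), the counterexamples (Result \ref{res:fail}) and the restriction on the matter (Result \ref{res:matter}). Section \ref{sec:disc} contains the discussion. The perturbation used in the counterexamples is constructed in the appendix.

\section{The Jacobi metric and its principal curvatures}\label{sec:jacobi}

Consider a smooth static spacetime
\begin{equation}
ds^2=-e^{2\Phi}dt^2+g_{ij}dx^idx^j
\end{equation}
on $\R\times M$. The three-manifold $M$ is connected and orientable, and is the union of a compact set and $N\geq1$ asymptotically flat ends. In each end, $g_{ij}-\delta_{ij}$ and $\Phi-\Phi_\infty$ are $O(r^{-\sigma})$ for some $\sigma>0$, and each of the first two derivatives gains a factor $1/r$. The constant $\Phi_\infty$ may depend on the end.

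We call the spacetime a \emph{wormhole} if $M$ is not diffeomorphic to $\R^3$. A \emph{throat} is a closed stable minimal surface of $g$, possibly one-sided. Every wormhole has a throat. Indeed, by a theorem of Meeks, Simon and Yau \cite{MSY}, a compact orientable three-manifold with mean convex boundary and no such surface is a handlebody. We apply this to $M$ cut off at large spheres, and note that the only handlebody bounded by spheres is the ball.

A particle of mass $m\geq0$ and energy $E>m\sup e^{\Phi}$ follows the geodesics of the Jacobi metric \cite{Gibbons}
\begin{equation}\label{J}
J=F\,g,\qquad F=E^2e^{-2\Phi}-m^2 .
\end{equation}
Unless we say otherwise, curvatures are those of $J$.

Let $G$ be the three-dimensional Einstein tensor of $J$. The plane with unit normal $n$ has sectional curvature $-G(n,n)$. The eigenvalues
\begin{equation}
\kappa_1\leq\kappa_2\leq\kappa_3
\end{equation}
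of $-G$ are the principal sectional curvatures. We define $K=\kappa_2$. By the min-max principle,
\begin{equation}\label{minmax}
K=\min_{\ell}\,\max_{\Pi\supset\ell}\,\sec\Pi=\max_{\ell}\,\min_{\Pi\supset\ell}\,\sec\Pi ,
\end{equation}
where $\ell$ runs over the tangent lines at a point and $\Pi$ over the tangent planes. We call a line \emph{radial} if every plane containing it has negative curvature. Thus $K<0$ at a point if and only if there is a radial line at that point.

If $J=e^{2v}\hat J$, the sectional curvatures of the two metrics are related by
\begin{equation}\label{confsec}
e^{2v}\sec\Pi=\widehat{\sec}\,\Pi-\tr_\Pi\big(\hat\nabla^2v-dv\otimes dv\big)-|dv|^2 ,
\end{equation}
where the right-hand side is computed with $\hat J$. Together with (\ref{minmax}), this gives the comparison
\begin{equation}\label{comp}
e^{2v}K\geq\hat K\ \text{ at a local maximum of }v,\qquad
e^{2v}K\leq\hat K\ \text{ at a local minimum of }v.
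\end{equation}

\section{Conformally flat geometries and the Jacobi metric}\label{sec:static}

\subsection{Spherical symmetry with any redshift function}\label{sec:sph}

In spherical symmetry we can write $J=ds^2+\varrho(s)^2d\omega^2$, where $d\omega^2$ is the unit round metric and $\varrho=r\sqrt F$. Planes that contain $\partial_s$ have curvature $-\varrho''/\varrho$. This is a double eigenvalue of $-G$, so it is the middle one whatever the third may be. Writing $K_\perp$ for the third, which belongs to the planes tangent to the spheres, we have
\begin{equation}\label{Ksph}
K=-\frac{\varrho''}{\varrho},\qquad K_\perp=\frac{1-\varrho'^2}{\varrho^2}.
\end{equation}
Hence $K$ is the Gaussian curvature of the equatorial plane. For a Morris--Thorne metric with shape function $b(r)$, its value at the throat $r=r_o$ follows from (\ref{confsec}):
\begin{equation}\label{Kthroat}
K=\frac{rb'-b}{2r^3F}\left(1-\frac{E^2\,r\Phi'}{E^2-m^2e^{2\Phi}}\right).
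\end{equation}
Here primes denote $d/dr$. For $\Phi=0$ this is the formula of \cite{AL}. For large $r_o\Phi'(r_o)$ the sign is reversed, so with a general redshift function the test has to be global.

The slope $d\varrho/ds$ equals $1$ at a regular centre and tends to $\pm1$ in the ends. For $M=\R^3$ or $M=\R\times S^2$, integration of (\ref{Ksph}) over the equatorial plane gives
\begin{equation}\label{GBsph}
\int K\,dA=-4\pi(N-1).
\end{equation}
If $K<0$ everywhere, there are therefore two ends. Moreover, the slope then increases strictly from $-1$ to $1$, and so
\begin{equation}\label{auto}
K<0\ \text{ everywhere}\quad\Longrightarrow\quad K_\perp>0\ \text{ everywhere}.
\end{equation}
Equation (\ref{GBsph}) is the starting point for the rest of this section, and (\ref{auto}) is the starting point for the next.

\subsection{A Gauss--Bonnet inequality}

We say that space is \emph{conformally flat} if it is obtained as follows. Take a connected open set $\Omega\subset S^3$ and a group $\Gamma$ of M\"obius transformations that acts on it freely and properly discontinuously, with compact quotient. Remove $N$ points from $\Omega/\Gamma$ to obtain $M$. The metric $g$ belongs to the conformal class induced by $S^3$, and the stereographic coordinates that send a removed point to infinity are asymptotic coordinates for that end.

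This class contains the spherically symmetric spaces, as well as the geometries of Brill and Lindquist \cite{BrL} and of Misner \cite{Misner}. The conformal factor and $\Phi$ need not have any symmetry. By (\ref{J}), the Jacobi metrics of all energies lie in the conformal class of $g$.

We begin with $\Gamma$ trivial and $N=1$ or $N=2$. Place one end at infinity, and place the origin at the second end or, if $N=1$, at an arbitrary point. With $z=\ln|x|$,
\begin{equation}
J=e^{2u}(dz^2+d\omega^2),
\end{equation}
where $u$ depends on $z$ and on the angles. If it depends on $z$ only, then $e^{2u}K=-u''$. In general we set
\begin{equation}
k_+(z)=\max_{S^2}\,e^{2u}K,\qquad k_-(z)=\min_{S^2}\,e^{2u}K,\qquad U(z)=\max_{S^2}\,u .
\end{equation}
The functions $k_\pm$ are continuous and decay exponentially as $z\to\pm\infty$. Choose $\Psi$ with $\Psi''=k_+$. We claim that $U+\Psi$ is convex.

Suppose it is not. Then it exceeds its chord on some interval. Adding a small concave parabola to the chord, we find a function $\phi$ with $\phi''<0$ such that $U+\Psi-\phi$ has an interior maximum. Put $\hat u=\phi-\Psi$. Then $u-\hat u$ has a local maximum at some point, and there (\ref{comp}) gives
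\begin{equation}
e^{2u}K\geq-\hat u''=k_+-\phi''>k_+ .
\end{equation}
This contradicts the definition of $k_+$, and proves the claim.

We have $U=z+O(1)$ as $z\to+\infty$ and $U=(3-2N)z+O(1)$ as $z\to-\infty$. The asymptotic slope of a convex function at $+\infty$ is at least its asymptotic slope at $-\infty$. Hence $\int k_+dz\geq2-2N$. The same argument with minima gives $\int k_-dz\leq2-2N$.

Now let $N=1$, write $J=e^{2u_0}\delta$, and suppose that $K\leq0$. Then $-\Psi$ is convex, and so is
\begin{equation}
U(z)-z=\max_{|x|=e^z}u_0 .
\end{equation}
This function is bounded on the whole line, so it is constant. Its limits give $u_0(0)=u_0(\infty)$. Since the origin was arbitrary, $u_0$ is constant. If $K\geq0$, we reach the same conclusion with minima.\footnote{The argument is that of Hadamard's three-circles theorem. Liouville theorems of this kind are known for the sum of the extreme eigenvalues of a Hessian \cite{FV} and for conformally invariant equations \cite{CLL}.} We have proved the following.

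\begin{result}\label{res:GB}
For a conformally flat space with $\Gamma$ trivial and $N\in\{1,2\}$, for every redshift function and every energy,
\begin{equation}\label{GB}
2\pi\int_{-\infty}^{\infty}k_-\,dz\ \leq\ -4\pi(N-1)\ \leq\ 2\pi\int_{-\infty}^{\infty}k_+\,dz .
\end{equation}
If $N=1$, then either $J$ is flat or $K$ takes both signs.
\end{result}

In spherical symmetry both inequalities become the equality (\ref{GBsph}), so the constant is sharp.

\subsection{Any number of mouths and handles}

Let $y_1,\dots,y_N\in\Omega$ represent the removed points, and call the points $\gamma y_i$, with $\gamma\in\Gamma$, the \emph{poles}. If there is only one pole, then $\Gamma$ is trivial, $\Omega=S^3$ and $M=\R^3$. Otherwise $M$ has several ends or is not simply connected, and it is a wormhole. We assume from now on that there are at least two poles.

Let $|\gamma'|$ be the factor by which $\gamma$ stretches lengths on $S^3$. We use the classical fact that
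\begin{equation}\label{poincare}
\sum_{\gamma\in\Gamma}|\gamma'|^3\quad\text{converges uniformly on compact subsets of }\Omega .
\end{equation}
It holds because the images of a small ball are disjoint, so their volumes have a finite sum, while $|\gamma'|$ varies over the ball by a factor that is bounded independently of $\gamma$.\footnote{To see the last point, use a stereographic chart whose point at infinity lies in $\Omega$, away from the images of the ball. The Euclidean stretch of $\gamma\neq1$ is a constant times $|x-\gamma^{-1}(\infty)|^{-2}$.}

\medskip
\noindent\textbf{$\bullet$ The curvature is negative somewhere}
\medskip

Lift $J$ to the set $\Omega'$ obtained from $\Omega$ by removing the poles. Send two of the poles to $0$ and $\infty$, and consider
\begin{equation}
\hat J=\cosh^2(z/2)\,(dz^2+d\omega^2).
\end{equation}
Since $\ln\cosh(z/2)$ has positive second derivative, $\hat K<0$. Write $J=e^{2v}\hat J$. We check that $v\to+\infty$ along every sequence that leaves all compact subsets of $\Omega'$.

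At the two chosen poles, the conformal factor of $J$ grows like $e^{2|z|}$ and that of $\hat J$ like $e^{|z|}$. At any other pole, $J$ blows up and $\hat J$ is smooth. It remains to consider a sequence $x_n$ that approaches $\partial\Omega$, where $\hat J$ is also smooth. We have $J\geq\bar g$ for some smooth metric $\bar g$ in the conformal class of $\Omega/\Gamma$. Write $x_n=\gamma_nw_n$ with the $w_n$ in a fixed compact subset of $\Omega$. The $\gamma_n$ leave every finite subset of $\Gamma$, so (\ref{poincare}) gives
\begin{equation}
\frac{\bar g}{g_{S^3}}(x_n)=|\gamma_n'(w_n)|^{-2}\,\frac{\bar g}{g_{S^3}}(w_n)\longrightarrow\infty .
\end{equation}

Therefore $v$ attains a minimum. At that point $K<0$, by (\ref{comp}).

\medskip
\noindent\textbf{$\bullet$ The curvature can be made negative everywhere}
\medskip

Let $|x-y|$ be the chordal distance on $S^3$. The metric $|x-y|^{-4}g_{S^3}$ is flat, with its end at $y$. We add up the volume elements of such metrics, one for each pole:\footnote{Superposing flat metrics over a Kleinian group, and expressing the curvature through a covariance matrix, is an idea of Nayatani \cite{Nayatani}, who integrates over the limit set. Here the sum is over the ends.}
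\begin{equation}\label{Jstar}
J_*=W^2g_{S^3},\qquad W(x)^3=\sum_{i=1}^N\sum_{\gamma\in\Gamma}\left(\frac{|\gamma'(y_i)|}{|x-\gamma y_i|^2}\right)^3 .
\end{equation}
By (\ref{poincare}), the series and its derivatives converge uniformly on compact subsets of $\Omega'$. The identity $|\gamma x-\gamma y|^2=|\gamma'(x)|\,|\gamma'(y)|\,|x-y|^2$ shows that $J_*$ is $\Gamma$-invariant, so it is a metric on $M$. In each end one term dominates, and $J_*$ is a constant times $(1+O(r^{-6}))\,\delta$, with the corresponding decay of derivatives.

In a stereographic chart write $J_*=e^{2u}\delta$ and $e^{3u}=\sum_je^{3u_j}$, where $j$ labels the poles $x_j$. Then
\begin{equation}\label{flatj}
\nabla u_j=-\frac{2(x-x_j)}{|x-x_j|^2},\qquad \nabla^2u_j-du_j\otimes du_j+\tfrac12|du_j|^2\delta=0,
\end{equation}
with $du_j=0$ if $x_j=\infty$. The weights $p_j=e^{3(u_j-u)}$ add up to one, and $du=\sum p_j\,du_j$. Define
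\begin{equation}
C=\sum_jp_j\,(du_j-du)\otimes(du_j-du)\ \geq0 .
\end{equation}
Differentiating once more gives $\nabla^2u=\sum p_j\nabla^2u_j+3C$. Using (\ref{flatj}) and $\sum p_j\,du_j\otimes du_j=du\otimes du+C$, we obtain
\begin{equation}
\nabla^2u-du\otimes du+\tfrac12|du|^2\delta=4C-\tfrac12(\tr C)\,\delta .
\end{equation}
By (\ref{confsec}), the plane with Euclidean unit normal $n$ satisfies $e^{2u}\sec=4C(n,n)-3\tr C$. If $0\leq c_1\leq c_2\leq c_3$ are the eigenvalues of $C$, it follows that
\begin{equation}
e^{2u}K=c_2-3(c_1+c_3)\leq-2c_3 .
\end{equation}
By (\ref{flatj}), different poles give different vectors $\nabla u_j$. Hence $c_3>0$, and $K<0$ at every point.

Finally, given $g$, $m\geq0$ and $E>0$, define $\Phi$ by $E^2e^{-2\Phi}=m^2+J_*/g$. The ratio $J_*/g$ is positive and tends to a positive constant in each end. So $\Phi$ has the required decay, $E>m\sup e^\Phi$, and the Jacobi metric is $J_*$. Combining this with Result \ref{res:GB}, we arrive at the following.

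\begin{result}\label{res:conf}
Let $(M,g)$ be conformally flat, and fix $m\geq0$ and $E>0$. Among redshift functions with $E>m\sup e^\Phi$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $M$ is a wormhole.
\item[(b)] For some redshift function, $K\leq0$ everywhere and $K<0$ somewhere.
\item[(c)] For some redshift function, $K<0$ everywhere.
\item[(d)] For every redshift function, $K<0$ somewhere.
\end{enumerate}
When they hold, there is a throat.
\end{result}

Indeed, we have just shown that (a) implies (c) and (d), and (c) implies (b). If $M=\R^3$, then (b) fails by Result \ref{res:GB}, and (d) fails for the redshift function that makes $J$ flat.

\section{The covariant flare-out condition}\label{sec:flare}

We now drop conformal flatness. We say that an end is \emph{flaring} if, far enough out, $K<0$ and the planes tangent to the coordinate spheres have positive sectional curvature.

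This is the behaviour of an isolated source of positive mass $\mu$. Suppose that
\begin{equation}
g_{ij}=\Big(1+\frac{2\mu}{r}\Big)\delta_{ij}+O(r^{-1-\sigma}),\qquad \Phi=\Phi_\infty-\frac{\mu}{r}+O(r^{-1-\sigma}),
\end{equation}
with two derivatives of the errors decaying accordingly, and put
\begin{equation}\label{c}
c=\frac{E^2}{E^2-m^2e^{2\Phi}}\geq1 .
\end{equation}
To leading order $J=F_\infty\big(1+2(1+c_\infty)\mu/r\big)\delta$. Its curvature is then of Schwarzschild form,
\begin{equation}\label{tail}
K\simeq-\frac{(1+c_\infty)\mu}{F_\infty r^3},\qquad K_\perp\simeq\frac{2(1+c_\infty)\mu}{F_\infty r^3},
\end{equation}
and for $\mu>0$ the end is flaring at every energy. By (\ref{auto}), the ends of a spherically symmetric space with $K<0$ everywhere are also flaring, including those of zero mass.

\subsection{A test for general static spacetimes}

Assume that all the ends are flaring and that $\det G$ never vanishes. The signs of the principal curvatures are then the same throughout $M$. Reading them off in an end, we get
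\begin{equation}\label{saddle}
K<0<\kappa_3\quad\text{everywhere}.
\end{equation}
This is our covariant flare-out condition. From it we need only that $\kappa_3>K$, so that the eigenvectors of $\kappa_3$ form a smooth line field $\ell$ on $M$.

Cut off the ends at large spheres to obtain a compact manifold $D$. Every plane containing $\ell$ has curvature at most $K$. On $\partial D$ we have $K<0$, while the tangent planes of $\partial D$ have positive curvature. Therefore $\ell$ is transverse to $\partial D$.

If $\ell$ can be oriented, the Poincar\'e--Hopf theorem says that it points out of as many spheres as it points into, and $N$ is even. To cover the general case, attach a ball to each sphere, producing a closed orientable manifold $\bar M$. The line bundle $\ell$ is trivial over each sphere, so it extends to a line bundle $L$ over $\bar M$. Let $w=w_1(L)$ be its first Stiefel--Whitney class.

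The inclusion of $\ell$ in $TD$ is a section of $L^*\otimes T\bar M$ with no zeros in $D$. On each sphere it is homotopic to the inward or the outward normal, so it extends over each ball with exactly one nondegenerate zero. The number of zeros of such a section is given modulo two by the top Stiefel--Whitney class \cite{MS}. Since a closed orientable three-manifold is parallelizable,
\begin{equation}\label{parity}
N\equiv w_3(L^*\otimes T\bar M)[\bar M]=w^3[\bar M]\pmod 2 .
\end{equation}
Let $S$ be a closed embedded surface dual to $w$, which we may take inside $D$. Its normal bundle is $L|_S$. As $\bar M$ is orientable, $w|_S=w_1(S)$, and so
\begin{equation}
w^3[\bar M]=w_1(S)^2[S]\equiv\chi(S)\pmod 2 .
\end{equation}
Thus either $N$ is even or $\chi(S)$ is odd.\footnote{Counting boundary components with a transverse line field is the method behind the selection rules for Lorentzian cobordisms \cite{Reinhart,Sorkin}. Here the line field is supplied by the curvature of the Jacobi metric.} Neither is possible in $\R^3$, which has one end and contains only orientable closed surfaces.

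\begin{result}\label{res:test}
Consider a static spacetime whose ends are flaring at some energy. Suppose that, at this energy, $\det G\neq0$ everywhere, or more generally that $\kappa_3>K$ everywhere. Then either the number of ends is even, or $M$ contains a closed embedded surface of odd Euler characteristic. In both cases the spacetime is a wormhole and has a throat.
\end{result}

The test involves one scalar at one energy, and no candidate surface is needed. In spherical symmetry $\det(-G)=K^2K_\perp$. By (\ref{auto}), every spherically symmetric spacetime with $K<0$ everywhere passes it. So does every perturbation whose change in curvature is pointwise small compared with $|K|$ and $K_\perp$, whether or not it is conformally flat.

Both alternatives occur. For $\Phi=0$ and $g=dl^2+(l^2+a^2)d\omega^2$, the principal curvatures are
\begin{equation}
\frac{a^2}{(E^2-m^2)(l^2+a^2)^2}\,(-1,-1,1),
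\end{equation}
and $N=2$. The quotient of this space by $(l,\omega)\mapsto(-l,-\omega)$ has one end, and its throat is a projective plane.

\subsection{On the sign of the curvature alone}

Condition (\ref{saddle}) provides a radial line that varies continuously. The inequality $K<0$ provides one at each point, but not a continuous choice. We now show that the difference matters.

Suppose that $K<0$ on a closed set $A$ whose complement is bounded. Cover the complement with finitely many compact sets, each contained in a coordinate chart, and apply the lemma of the appendix to one after another. We obtain a metric $J'$ with $K<0$ everywhere. It equals $J$ outside a compact set and is as close to $J$ as we wish in $C^1$. It is the Jacobi metric of the spacetime with the same $\Phi$ and with $g'=J'/F$. The same construction works for $K>0$.

We apply it first to a star on $\R^3$,
\begin{equation}
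g=(1+\mu\zeta)^4\,\delta,\qquad e^{\Phi}=\frac{1-\mu\zeta}{1+\mu\zeta},
\end{equation}
where $\zeta$ is smooth and positive and equals $1/(2|x|)$ for $|x|\geq1$. Fix $E>m$ and take $\mu>0$ small. By (\ref{tail}), $K<0$ outside a compact set.

The Hessian of $|x|^2$ is $2\delta_{ij}-2\Gamma^k_{ij}x_k$, where $\Gamma^k_{ij}$ are the Christoffel symbols. For small $\mu$ it is uniformly positive definite, both for $g$ and for $J$. It remains so for $g'$ and $J'$, because the perturbation has compact support and is small in $C^1$. On a closed minimal surface of $g'$, the function $|x|^2$ would have positive Laplacian, which is impossible. Along a geodesic of $J'$ it is uniformly convex, so every orbit of energy $E$ escapes.

Next take any wormhole whose ends are Schwarzschild exteriors of negative mass. By (\ref{tail}), $K>0$ outside a compact set. The construction makes $K>0$ everywhere, and the perturbed space still has a throat because its topology has not changed.

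\begin{result}\label{res:fail}
Fix $m$ and $E$. If $K$ is negative (respectively positive) outside a compact set, it can be made negative (respectively positive) everywhere by a compactly supported perturbation of $g$ that is arbitrarily small in $C^1$. In particular:
\begin{enumerate}
\item[(a)] There is a static spacetime with $M=\R^3$, exactly Schwarzschild with positive mass outside a ball, that has $K<0$ everywhere and no closed minimal surface.
\item[(b)] Every wormhole topology carries a static spacetime with $K>0$ everywhere.
\end{enumerate}
\end{result}

If we keep the same spatial metrics in the starting examples but take $\Phi=0$, all the Jacobi metrics are constant multiples of $g$. The resulting counterexamples then work at every energy at once, although their exteriors are no longer vacuum.

Conformal flatness therefore cannot be dropped from Result \ref{res:conf}, and the condition on $\kappa_3$ cannot be replaced by $K<0$ in Result \ref{res:test}.\footnote{Negative Ricci curvature implies $K<0$, and Lohkamp \cite{Lohkamp} proved that it can be achieved by $C^0$-small perturbations. Closeness in $C^0$ does not exclude small minimal surfaces, which is why we need $C^1$ control.}

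\subsection{The matter content}

For $\Phi=0$ and spherical symmetry, negative curvature was tied to exotic matter in \cite{AL}. This implication does survive in general.

Write $F=e^{2f}$, so that $df=-c\,d\Phi$ with $c$ given by (\ref{c}). At a critical point of $\Phi$,
\begin{equation}
\Ric_J=\Ric_g+c\,\big(\nabla^2\Phi+\Delta\Phi\;g\big),
\end{equation}
where the derivatives are those of $g$. Let $e$ be a $g$-unit vector and $k=e^{-\Phi}\partial_t+e$. At the same point, the Einstein equations give
\begin{equation}
8\pi T(k,k)=\Ric_g(e,e)-\nabla^2\Phi(e,e)+\Delta\Phi .
\end{equation}
Subtracting,
\begin{equation}
\Ric_J(e,e)=8\pi T(k,k)+(c+1)\nabla^2\Phi(e,e)+(c-1)\Delta\Phi .
\end{equation}
At a local minimum of $\Phi$ the last two terms are non-negative. If $e$ is an eigenvector for $\kappa_3$, the left-hand side equals $F(\kappa_1+\kappa_2)\leq2FK$. Finally, $\Phi$ attains a minimum when every end has positive mass, since then $\Phi<\Phi_\infty$ far out in each end.

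\begin{result}\label{res:matter}
At every local minimum of $\Phi$ there is a null vector $k=e^{-\Phi}\partial_t+e$ with
\begin{equation}\label{NEC}
4\pi\,T(k,k)\leq\big(E^2e^{-2\Phi}-m^2\big)K .
\end{equation}
In particular, a static spacetime with positive-mass ends and $K<0$ everywhere violates the null energy condition.
\end{result}

For a Morris--Thorne metric with $\Phi=0$ and $k$ radial, both sides of (\ref{NEC}) equal $(rb'-b)/2r^3$, so the bound is sharp. The star of Result \ref{res:fail} has no throat, but it does contain exotic matter.

\section{Discussion and concluding remarks}\label{sec:disc}

We have extended the curvature test of \cite{AL} to static spacetimes with arbitrary redshift function and no spatial symmetry. The middle principal curvature $K$ of the Jacobi metric takes the place of the equatorial Gaussian curvature. On conformally flat spaces it obeys a Gauss--Bonnet inequality, and it can be made negative precisely on wormholes. On general spaces of positive mass, $K<0$ implies exotic matter but not a throat. A throat does follow when the largest principal curvature stays positive, a condition that spherical symmetry had supplied automatically.

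The general test is sufficient and not necessary. By (\ref{parity}), it cannot be passed by a simply connected space with three ends, nor by a single handle attached to one universe. It also excludes ends of negative mass. In the conformally flat case, (\ref{Jstar}) gives metrics with $K<0$ on both of these topologies, and Result \ref{res:conf} detects them. Neither test says where the throat lies, and (\ref{Kthroat}) shows that the local sign of $K$ does not locate it.

The proof of Result \ref{res:test} uses only that $J$ is a Riemannian metric with flaring ends. It therefore applies also to the Riemannian part of the Jacobi--Randers metric \cite{CGGMW} of a rotating spacetime without an ergoregion. It would be interesting to find a test that uses the gravitomagnetic part too, and to learn whether (\ref{saddle}) restricts the number of throats.

\section{Appendix}

\subsection{Changing the sign of $K$ by a small perturbation}

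The construction concentrates curvature on thin disjoint tubes. It adapts the Mikado flows that Daneri and Sz\'ekelyhidi introduced for the Euler equations \cite{DS}.

\begin{lemma}
Let $J$ be a metric on a three-manifold, with $K<0$ on a closed set $A$. Let $B$ be a compact subset of a coordinate chart $\mathcal U$. There are metrics $J_\lambda$, equal to $J$ outside a fixed compact subset of $\mathcal U$, that converge to $J$ in $C^1$ as $\lambda\to\infty$ and have $K<0$ on $A\cup B$ for large $\lambda$. The same holds with $K>0$ in the hypothesis and the conclusion.
\end{lemma}

\begin{proof}
In the chart, define $Q^{ab}=\frac14\epsilon^{aij}\epsilon^{bkl}R_{ijkl}$, where $\epsilon$ is the permutation symbol and $R_{1212}>0$ on a round sphere. For a covector $\xi\neq0$, the number $Q(\xi,\xi)$ is a positive multiple of the sectional curvature of $\ker\xi$. So a vector $k$ is radial if and only if $Q$ is negative definite on $k^\circ=\{\xi:\xi(k)=0\}$. We use two facts. Adding a multiple of $k\otimes k$ to $Q$ does not change its restriction to $k^\circ$. If $k$ is radial, then $Q-a\,k\otimes k$ is negative definite for large $a$.

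\emph{Directions and amplitudes.} Choose a compact set $B'\subset\mathcal U$ whose interior contains $B$. Being radial is an open condition. Each point of $A\cap B'$ is therefore the centre of a closed ball in $\mathcal U$ on which a constant Euclidean unit vector of rational direction is radial. Select finitely many such balls $D_j$, with vectors $k_j$, so that the concentric balls of half the radius cover $A\cap B'$. Take smooth functions $a_j\geq0$, supported in $D_j$ and large on the smaller ball.

Add three more vectors $k_j$, the coordinate vectors, with functions $a_j\geq0$ supported in $B'$ and large on $B$. The form
\begin{equation}
Q_0=Q-\sum_ja_j\,k_j\otimes k_j
\end{equation}
is then negative definite on $(A\cup B)\cap B'$. Since $Q_0\leq Q$, it is also negative definite on $k_j^\circ$ throughout each ball $D_j$.

\emph{Tubes.} Each $k_j$ is tangent to closed lines in the torus $\R^3/\mathbb Z^3$. After generic translations we have one such line for each $j$, and these lines are pairwise disjoint. We can thus choose smooth periodic functions $\phi_j\geq0$ of mean one, with disjoint supports, such that $\phi_j$ is constant along $k_j$. Let $\Theta_j$ be a periodic solution of $\Delta\Theta_j=\phi_j-1$. It too is constant along $k_j$. Define
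\begin{equation}\label{pert}
J_\lambda=J-\frac{2}{\lambda^2}\sum_ja_j(x)\,\Theta_j(\lambda x)\,\big(\delta-k_j\otimes k_j\big),
\end{equation}
where the indices of $k_j$ are lowered with $\delta$. The perturbation is $O(\lambda^{-1})$ in $C^1$.

\emph{Curvature.} The second derivatives of the metric enter $Q$ only through a term with constant coefficients:
\begin{equation}\label{Qlin}
Q^{ab}=-\tfrac12\,\epsilon^{aij}\epsilon^{bkl}\partial_i\partial_kJ_{jl}+\big(\text{terms in }J\text{ and }\partial J\big).
\end{equation}
This term is covariant under rotations. To evaluate it on one summand of (\ref{pert}), we may therefore take $k_j=\partial_3$. The summand has components $h_{11}=h_{22}=-2\lambda^{-2}a_j\Theta_j(\lambda x)$, with $\Theta_j$ independent of $x^3$. Up to $O(\lambda^{-1})$, the only component of $Q$ that changes is $Q^{33}$, and the change is
\begin{equation}
-\tfrac12\big(\partial_1^2h_{22}+\partial_2^2h_{11}\big)=a_j\,\big(\phi_j(\lambda x)-1\big)+O(\lambda^{-1}).
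\end{equation}
Summing over $j$,
\begin{equation}\label{Qnew}
Q[J_\lambda]=Q_0+\sum_ja_j(x)\,\phi_j(\lambda x)\,k_j\otimes k_j+O(\lambda^{-1}),
\end{equation}
uniformly. At each point, at most one term of this sum is non-zero.

\emph{The sign of $K$.} Let $x\in A\cup B$. If $x$ lies outside $B'$ and all the $D_j$, the metric near $x$ has not changed. If $x\in B'$, choose $k$ to be the vector $k_j$ of the non-zero term, or any $k_j$ if there is none. If $x\notin B'$ lies in some ball, a non-zero term can only come from a ball $D_j$ containing $x$. Choose $k$ to be its vector, or the vector of any ball containing $x$ if there is no such term.

In the last two cases, $Q[J_\lambda]=Q_0+O(\lambda^{-1})$ on $k^\circ$. By compactness, $Q_0$ is negative definite on $k^\circ$ with a bound independent of $x$ and $\lambda$. So for large $\lambda$ the vector $k$ is radial, and $K(x)<0$.

For $K>0$, use the second form of (\ref{minmax}), replace $Q$ by $-Q$, and reverse the sign of the perturbation in (\ref{pert}).
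\end{proof}

\end{document}
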